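\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xd}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hp}{\hat\varphi}
\newcommand{\hs}{\hat\sigma}
\newcommand{\sd}{\mathsf{d}}
\allowdisplaybreaks

\title[Optimal local asymptotics for a tumor growth model]
{The optimal nonlocal-to-local rate for a viscous
Cahn--Hilliard--reaction--diffusion model for tumor growth
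with variable mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate of the nonlocal-to-local limit for a viscous
Cahn--Hilliard equation coupled with a reaction-diffusion equation for a
nutrient, in bounded domains of dimension two and three. For Lipschitz
coefficients, we prove that every weak solution of the nonlocal system lies
within $O(\ep)$ of the local solution, where $\ep$ is the interaction length.
Both mobilities may depend on the phase variable, the initial data need only
have finite energy, the chemotaxis coefficient is arbitrary, and the
proliferation function may vanish. The potential may be regular, logarithmic,
or of double obstacle type. The same estimate gives uniqueness for the local
system. We also prove a matching lower bound of order $\ep$ whenever the
initial phase is not locally constant on the boundary and, for singular
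potentials, stays away from the pure phases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

This paper compares a nonlocal and a local diffuse interface model for tumor
growth. Both descend from the model of Hawkins-Daarud, van der Zee, and Oden
\cite{HZO}. For their well-posedness theory we refer to \cite{FGR} in the local
case and to \cite{Fo} in the nonlocal one.

For the Cahn--Hilliard equation alone, the nonlocal-to-local limit was
justified by compactness in \cite{MRST,DST,DST2}. Abels and Hurm \cite{AH}
obtained the rate $\sqrt\ep$ in bounded domains, for constant mobility and a
strong limit solution. Their result rests on an $L^2$ estimate for the nonlocal
operator, in which the exponent $1/2$ is optimal, and which has been extended
to singular and anisotropic kernels in \cite{AHK}. The method was applied to a
Navier--Stokes--Cahn--Hilliard system in \cite{HKP}. Hurm and Moser \cite{HM}
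used it to prove the rate $\sqrt\ep$ for a nonviscous tumor model with constant
mobilities, no chemotaxis, a quartic potential, and an initial phase in $H^3$.

Here we consider the system studied by Davoli, Rocca, Scarpa, and Trussardi
\cite{DRST}. Its unknowns are the phase variable $\varphi$, the chemical
potential $\mu$, and the nutrient concentration $\sigma$. With
$N:=\sigma+\chi(1-\varphi)$, it reads
\begin{align}
\label{eq1}
&\partial_t\varphi-\div(m(\varphi)\nabla\mu)=R-h(\varphi)u\,,
\qquad R=P(\varphi)(N-\mu)\,,\\
\label{eq2}
&\mu=\tau\partial_t\varphi+B_\ep\varphi+\psi'(\varphi)-\chi\sigma\,,\\
\label{eq3}
&\partial_t\sigma-\div(n(\varphi)\nabla N)=-R+w
\end{align}
in $Q:=(0,T)\times\Omega$, together with
\begin{equation}
\label{eq4}
\partial_{\bf n}\mu=\partial_{\bf n}N=0\quad\text{on }(0,T)\times\partial\Omega\,,
\qquad \varphi(0)=\varphi^0\,,\quad\sigma(0)=\sigma^0\,.
\end{equation}
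The functions $m,n$ are the mobilities, $P$ is the proliferation function,
$\tau>0$ is the viscosity, $\chi\geq0$ is the chemotaxis coefficient, and $u,w$
are controls that model therapies. For $\ep>0$, the operator
$B_\ep\varphi=(J_\ep*1)\varphi-J_\ep*\varphi$ describes interactions of range
$\ep$. The local system corresponds to $\ep=0$, with $B_0=-\Delta$ under
homogeneous Neumann conditions.

Theorem~3.1 of \cite{DRST} shows that the nonlocal solutions converge, along a
subsequence and without a rate, to a local solution. It assumes that $\psi$ is
regular with at most quartic growth and that $\chi$ is below a threshold
determined by $\psi$. Uniqueness of the limit, and with it convergence of the
whole family, is obtained there when $m\equiv n\equiv1$ and $P,h$ are bounded
and Lipschitz, with $\inf P>0$.

Constant mobility is a real restriction. For the Cahn--Hilliard equation with
variable mobility, Barrett and Blowey \cite{BB} proved uniqueness in a class of
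more regular solutions. Schimperna \cite{Sc} studied the viscous and the
nonviscous equation in three dimensions by a theory of attractors that does not
require uniqueness. In two dimensions, uniqueness of weak solutions is due to
Conti, Galimberti, Gatti, and Giorgini \cite{CGGG}; see
\cite[Appendix~B]{GOW} for a viscous system in the plane.

Our main result, Theorem~\ref{th:main}, covers variable Lipschitz mobilities in
dimensions two and three. When the two problems have the same finite-energy
data, it gives
\begin{equation}
\label{intro:rate}
\|\varphi_\ep-\varphi\|_{C^0([0,T];L^2(\Omega))}
+\|\sigma_\ep-\sigma\|_{L^1(0,T;L^2(\Omega))}\leq C\ep
\end{equation}
for every weak solution of the nonlocal problem. It requires neither smallness
of $\chi$ nor strict positivity or boundedness of $P$, and it includes singular
potentials without using any separation property. It also contains a continuous
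dependence estimate, and hence uniqueness, for the local problem.
Theorem~\ref{th:strong} gives the same rate for the nutrient in the energy
norm, away from $t=0$ if $n$ is not constant. Theorem~\ref{th:lower} shows that
\eqref{intro:rate} is optimal for every domain, kernel, and choice of
nonlinearities that we consider.

The only hypothesis that we add to those of the subsequential result of
\cite{DRST} is Lipschitz regularity of $m,n,h$, and local Lipschitz regularity
of $P$ with the corresponding growth. Under mere continuity the whole family
need not converge (Remark~\ref{rem:cont}). Our constants depend on $\tau$ and
on the lower bound of the mobilities: we do not treat $\tau=0$ or degenerate
mobilities.

The proof combines three ideas. First, we measure $B_\ep\varphi+\Delta\varphi$
in the dual of the nonlocal energy space. There a cancellation in the boundary
layer yields the order $\ep$ for $\varphi$ in $H^2$. Second, we measure
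$\varphi_\ep-\varphi$ in a time-dependent norm built from the mobility of the
local solution. This device goes back to \cite{BB} and is also central in
\cite{CGGG}. To close the estimate in three dimensions we use Caccioppoli's
inequality, by which the gradient of a bounded solution is a multiplier from
$H^1$ to $L^2$. Third, we estimate the nutrient by duality, through a parabolic
Caccioppoli inequality whose weight is a truncation of $\varphi_\ep-\varphi$.
The truncation is chosen so that the singular part of the potential has a
favorable sign.

Section~\ref{sec:prel} contains the assumptions, the estimates for $B_\ep$, and
the existence theory. The three theorems are stated and proved in
Sections~\ref{sec:state}, \ref{sec:strong}, and \ref{sec:lower}, respectively.

\section{Setting and preliminary results}
\label{sec:prel}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be bounded, connected, open, and
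smooth, and let $T>0$. We put
\[
H:=L^2(\Omega)\,,\qquad V:=H^1(\Omega)\,,\qquad
W:=\{v\in H^2(\Omega):\partial_{\bf n}v=0\}\,.
\]
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\|\cdot\|$ and
$(\cdot,\cdot)$ for the norm and the scalar product of $H$, and $v_\Omega$ for
the mean of $v$. Divergences are understood in $V^*$, that is, with no-flux
boundary conditions. We fix an orthonormal basis $(\mathsf e_j)$ of Neumann
eigenfunctions of $1-\Delta$, with increasing eigenvalues $\lambda_j$, and we
denote by $\Pi_j$ the projection onto the first $j$ of them.

Our assumptions are the following.
\begin{enumerate}[label={\bf H\arabic*}]
\item $J_\ep(z)=\ep^{-d-2}J(z/\ep)$, where $J\in L^1(\R^d)$ is nonnegative,
radial, supported in $\{|z|\leq r_J\}$, and $\int J(z)z_1^2\,\xd z=2$.
\item The potential $\psi:\R\to[0,+\infty]$ is of one of two types.
\begin{itemize}
\item \emph{Regular:} $\psi\in C^{1,1}_{\rm loc}(\R)$ and
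$|\psi'|\leq M_\psi(1+\psi)$. We set $I_\psi:=\R$.
\item \emph{Singular:} $\psi\in C^0([-1,1])\cap C^{1,1}_{\rm loc}(-1,1)$ and
$\psi=+\infty$ outside $[-1,1]$. We set $I_\psi:=(-1,1)$.
\end{itemize}
In both cases $\psi''\geq-C_\psi$ in $I_\psi$.
\item $\tau>0$ and $\chi\geq0$.
\item $m,n,h\in W^{1,\infty}(\R)$ and $m,n\geq M_*>0$.
\item $P\geq0$ is locally Lipschitz, with $P(0)+|P'(r)|\leq C_P(1+|r|^3)$.
\end{enumerate}
The kernels and the potentials of \cite{DRST} satisfy {\bf H1}--{\bf H2}, and
{\bf H5} allows the quartic growth of $P$ admitted there. Up to an additive
constant, {\bf H2} also includes the logarithmic and the double obstacle
potential. We define
\[
\pi(r):=\psi'(0)-C_\psi r\,,\qquad
\psi_1(r):=\psi(r)-\psi(0)-\int_0^r\pi\,,\qquad
\beta:=\partial\psi_1\,.
\]
Then $\psi_1\geq0$ is convex, $0\in\beta(0)$, and $\psi'$ in \eqref{eq2} stands
for $\beta+\pi$. We also use the affine function
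$\pi_\chi(r):=\pi(r)+\chi^2(1-r)$.

For $\ep>0$ and $v\in H$ let
\[
B_\ep v(x):=\int_\Omega J_\ep(x-y)(v(x)-v(y))\,\xd y\,,\qquad
E_\ep(v):=\frac14\iint_{\Omega^2}J_\ep(x-y)|v(x)-v(y)|^2\,\xd x\,\xd y\,,
\]
and let $V_\ep$ be the space $H$ with the norm
$\|v\|_{V_\ep}^2:=\|v\|^2+2E_\ep(v)$. For $\ep=0$ we set $B_0:=-\Delta$,
$E_0(v):=\frac12\|\nabla v\|^2$, and $V_0:=V$. The Cauchy--Schwarz inequality
and an extension to $\R^d$ give
\begin{equation}
\label{basic}
|(B_\ep v,v')|\leq\|v\|_{V_\ep}\|v'\|_{V_\ep}\,,\qquad
\|v\|_{V_\ep}\leq C\|v\|_V\,.
\end{equation}

Fix $M>0$. We call the data $(\varphi^0,\sigma^0,u,w)$ \emph{$\ep$-admissible}
if
\begin{equation}
\label{adm1}
\|\varphi^0\|_{V_\ep}+\|\varphi^0\|_6+\|\psi(\varphi^0)\|_1+\|\sigma^0\|\leq M\,,
\qquad |u|,|w|\leq M\quad\text{a.e.\ in }Q\,,
\end{equation}
and if, for singular $\psi$ only and for both signs,
\begin{equation}
\label{adm2}
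1\mp(\varphi^0)_\Omega+P(\pm1)\geq1/M\,,\qquad
\mp h(\pm1)u\leq MP(\pm1)\quad\text{a.e.\ in }Q\,.
\end{equation}
For large $M$, condition \eqref{adm2} is void at an endpoint where $P$ is
positive. At an endpoint where $P$ vanishes, it says that $\varphi^0$ is not
that pure phase and that the therapy does not push $\varphi$ out of $[-1,1]$.
Some such condition is needed for existence: if $P\equiv0$ and
$h\equiv u\equiv1$, the mean of $\varphi$ would leave $[-1,1]$ in finite time.
By \eqref{basic}, $0$-admissible data are $\ep$-admissible for all $\ep$, with
a larger $M$.

A \emph{weak solution} of \eqref{eq1}--\eqref{eq4} is a triplet
$(\varphi,\mu,\sigma)$ with the following properties. It attains the initial
data and satisfies
\begin{gather*}
\varphi\in H^1(0,T;H)\cap L^\infty(0,T;L^6(\Omega))\,,\qquad
\varphi\in L^2(0,T;W)\ \text{ if }\ep=0\,,\\
\mu\in L^2(0,T;V)\,,\qquad N\in H^1(0,T;V^*)\cap L^2(0,T;V)\,.
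\end{gather*}
Moreover, there is $\xi\in L^2(Q)$ with $\xi\in\beta(\varphi)$ a.e.\ such that,
in $V^*$ and for a.e.\ $t$, we have \eqref{eq1} and
\begin{align}
\label{eq2'}
&\tau\partial_t\varphi+B_\ep\varphi+\xi+\pi_\chi(\varphi)=\mu+\chi N\,,\\
\label{eq3'}
&\partial_tN-\div(n(\varphi)\nabla N)=w-R-\chi\partial_t\varphi\,.
\end{align}
These are \eqref{eq2}--\eqref{eq3} written in terms of $N$. The weak solutions
of \cite{DRST}, both local and nonlocal, are weak solutions in this sense.

From now on $\ep\in[0,\ep_0]$, where $\ep_0>0$ is small and depends only on
$\Omega$ and $J$. Unless stated otherwise, $C$ depends only on $\Omega$, $T$,
$M$, and the objects in {\bf H1}--{\bf H5}.

We shall use three classical facts, valid for $d\leq3$.
\begin{enumerate}[label={\bf F\arabic*}]
\item (Stampacchia \cite{St}.) If $v\in V$, $f\in H$, and
$\|(v-l)^+\|_V^2\leq\int_\Omega|f|(v-l)^+$ for all $l\geq l_0$, then
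$v\leq l_0+C\|f\|$.
\item (Nash \cite{Na}; see \cite{Da} for boundary value problems.) Let
$a\in L^\infty(Q)$ with $a\geq M_*$, let $g\in L^2(Q)$, and let $\zeta$ be the
variational solution of $\partial_t\zeta-\div(a\nabla\zeta)=g$. Then
\[
\|\zeta(t)\|_\infty\leq\min\{\|\zeta(0)\|_\infty,\,Ct^{-3/4}\|\zeta(0)\|\}
+C\int_0^t(t-s)^{-3/4}\|g(s)\|\,\xd s\,.
\]
\item (Gagliardo--Nirenberg.)
$\|\nabla v\|_4^2\leq C\|v\|_\infty\|v\|_{H^2(\Omega)}$ and
$\|v\|_4\leq C\|v\|^{1/4}\|v\|_V^{3/4}$.
\end{enumerate}

\subsection{The nonlocal operator}
Let $S_\ep:=(1+\ep^2B_0)^{-1}$. In particular $S_0$ is the identity.

\begin{lemma}
\label{lem:smooth}
For every $v\in V_\ep$,
\[
\|S_\ep v\|_V\leq C\|v\|_{V_\ep}\,,\qquad
\|v-S_\ep v\|\leq C\ep\|v\|_{V_\ep}\,,\qquad
\|v-S_\ep v\|_{V^*}\leq\ep\|v\|\,.
\]
\end{lemma}

\begin{proof}
Let $\ep>0$. The last inequality and $\|S_\ep v\|\leq\|v\|$ follow by expanding
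$v$ in eigenfunctions. Since $J$ is radial and $\Omega$ satisfies a uniform
interior ball condition, for small $\ep_0$ we have
$\int_\Omega J_\ep(x-p)\,\xd p\geq\frac13\ep^{-2}\|J\|_{L^1}$ for all
$x\in\Omega$. Choose $r_0>0$ such that
$\|J(\cdot+a)-J\|_{L^1}\leq\frac16\|J\|_{L^1}$ for $|a|\leq r_0$. If
$x,y\in\Omega$ and $|x-y|<r_0\ep$, then
\[
\int_\Omega\min\{J_\ep(x-p),J_\ep(y-p)\}\,\xd p\geq\tfrac16\ep^{-2}\|J\|_{L^1}\,.
\]
We average $|v(x)-v(y)|^2\leq2|v(x)-v(p)|^2+2|v(y)-v(p)|^2$ in $p$ with this
weight and integrate in $x,y$. This yields
\[
\iint_{\{x,y\in\Omega,\ |x-y|<r_0\ep\}}|v(x)-v(y)|^2\,\xd x\,\xd y
\leq C\ep^{d+2}E_\ep(v)\,.
\]
Let $\varrho(x,\cdot)$ be the function $(r_0\ep-|x-\cdot|)^+$, normalized to
have integral one over $\Omega$, and let
$\tilde v(x):=\int_\Omega\varrho(x,y)v(y)\,\xd y$. Since
$\varrho+\ep|\nabla_x\varrho|\leq C\ep^{-d}$ and
$\int_\Omega\nabla_x\varrho\,\xd y=0$, we obtain
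$\|v-\tilde v\|^2+\ep^2\|\nabla\tilde v\|^2\leq C\ep^2E_\ep(v)$. The minimizer
of the left-hand side over $\tilde v\in V$ is $S_\ep v$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem:cons}
For every $\phi\in W$ and $v\in V_\ep$,
\begin{equation}
\label{cons}
\|B_\ep\phi\|\leq C\|\phi\|_W\,,\qquad
|(B_\ep\phi+\Delta\phi,v)|\leq C\ep\|\phi\|_W\|v\|_{V_\ep}\,.
\end{equation}
If $v\in H^2(\Omega)$, then, with $c_J:=\frac14\int J(z)z_1^2|z_d|\,\xd z>0$,
\begin{equation}
\label{cons-lim}
\lim_{\ep\searrow0}\frac1\ep(B_\ep\phi+\Delta\phi,v)
=-c_J\int_{\partial\Omega}\nabla\phi\cdot\nabla v\,\xd\mathcal H^{d-1}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ep>0$, and extend Sobolev functions to $\R^d$ by a fixed extension
operator. Let $\sd$ be the signed distance from $\partial\Omega$, positive in
$\Omega$. Let $\nu$ be a smooth vector field that equals $\nabla\sd$ near
$\partial\Omega$, and let $\Sigma_\ep:=\{|\sd|\leq r_J\ep\}$. We integrate along
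the normals and use that $\nu\cdot\nabla\phi$ has zero trace, obtaining
\begin{equation}
\label{layer}
\|\nabla\phi\|_{L^2(\Sigma_\ep)}\leq C\ep^{1/2}\|\phi\|_W\,,\qquad
\|\nu\cdot\nabla\phi\|_{L^2(\Sigma_\ep)}\leq C\ep\|\phi\|_W\,.
\end{equation}
Let $x\in\Sigma_\ep$, $0<|s|\leq1$, and $|z|\leq r_J$. Then
$\sd(x+s\ep z)=\sd(x)+s\ep\nu(x)\cdot z+O(s^2\ep^2)$. Hence $\sd(x+s\ep z)$ and
its linearization can have different signs only for $z$ in a slab of width
$C\ep$. Such a slab covers at most a fraction $C(\ep/r)^{1/2}$ of the sphere
$\{|z|=r\}$. As $J$ is radial,
\begin{equation}
\label{slab}
\int J(z)|z|\,\big|1_\Omega(x+s\ep z)-1_{\{\sd(x)+s\ep\nu(x)\cdot z>0\}}\big|\,\xd z
\leq C\ep^{1/2}\,.
\end{equation}

\emph{Step 1: the bound in $H$.} By Taylor's formula, $B_\ep\phi$ differs from
\[
-\ep^{-1}\nabla\phi(x)\cdot\int J(z)\,z\,1_\Omega(x+\ep z)\,\xd z
\]
by a function of $H$-norm at most $C\|\phi\|_W$. The integral vanishes for
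$x\notin\Sigma_\ep$. For $x\in\Sigma_\ep$ it equals a bounded multiple of
$\nu(x)$ up to $O(\ep^{1/2})$, by \eqref{slab} and radial symmetry. Thus
\eqref{layer} gives the first bound in \eqref{cons}.

\emph{Step 2: reduction to a half-space.} Let $v\in V$. We write the increments
of $v$ as integrals of $\nabla v$ along segments and change variables:
\[
(B_\ep\phi,v)=\frac12\int_0^1\!\!\iint J(z)\,\iota\,
\frac{\phi(x+(1-s)\ep z)-\phi(x-s\ep z)}{\ep}\;z\cdot\nabla v(x)
\,\xd x\,\xd z\,\xd s\,,
\]
where $\iota:=1_\Omega(x-s\ep z)1_\Omega(x+(1-s)\ep z)$. Call an error
\emph{negligible} if it is bounded by $C\ep\|\phi\|_W\|v\|_V$ and is $o(\ep)$
for fixed $\phi$ and $v$.

We first replace the difference quotient by $z\cdot\nabla\phi(x)$. The error is
at most $C\ep\|\phi\|_{H^2(\R^d)}\|v\|_V$. For $\phi\in C_c^\infty(\R^d)$ the
remainder is $\ep(\frac12-s)D^2\phi(x)z\cdot z+O(\ep^2)$. Its leading term
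integrates to zero in $s$ when $x\notin\Sigma_\ep$, because there $\iota$ does
not depend on $s$. So the error is $o(\ep)$ for such $\phi$, and by density it
is negligible.

Next, for $x\in\Sigma_\ep$ we replace the two factors of $\iota$ by the
half-space indicators in \eqref{slab}. By \eqref{layer} the error is at most
$C\ep\|\phi\|_W\|\nabla v\|_{L^2(\Sigma_\ep)}$, which is negligible. The
product of the new indicators vanishes for $x\notin\Omega$. For $x\in\Omega$,
radial symmetry shows that the integration in $(z,s)$ produces the matrix
\[
a(\sd/\ep)\,({\rm Id}-\nu\otimes\nu)+a_\perp(\sd/\ep)\,\nu\otimes\nu\,.
\]
Here $a$ and $a_\perp$ take values in $[0,1]$, they equal $1$ on
$(r_J,\infty)$, and
\[
a(r)=\frac12\int_0^1\!\!\int J(z)z_1^2\,1_{\{r>\max(sz_d,\,-(1-s)z_d)\}}\,\xd z\,\xd s\,,
\qquad\int_0^\infty(1-a)\,\xd r=c_J\,.
\]
We subtract $\int_\Omega\nabla\phi\cdot\nabla v=-(\Delta\phi,v)$. The term
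containing $1-a_\perp$ is negligible by the second bound in \eqref{layer}.
Therefore, up to a negligible error, $(B_\ep\phi+\Delta\phi,v)$ equals
\begin{equation}
\label{tangential}
-\int_\Omega(1-a(\sd/\ep))\sum_{i,j}K_{ij}\nu_j\partial_iv\,,\qquad
K_{ij}:=\nu_j\partial_i\phi-\nu_i\partial_j\phi\,.
\end{equation}

\emph{Step 3: the cancellation.} Let
$g_\ep:=\int_0^{\sd/\ep}(1-a)\,\xd r$. This Lipschitz function vanishes on
$\partial\Omega$, takes values in $[0,c_J]$, and tends to $c_J$ in $\Omega$.
Moreover $\ep\nabla g_\ep=(1-a(\sd/\ep))\nu$. Since $K$ is skew-symmetric, an
integration by parts, first for smooth $v$, turns \eqref{tangential} into
\[
\ep\int_\Omega g_\ep\sum_{i,j}\partial_jK_{ij}\,\partial_iv\,.
\]
This is bounded by $C\ep\|\phi\|_W\|v\|_V$. After division by $\ep$ it
converges to $c_J\int_\Omega\sum\partial_jK_{ij}\partial_iv$. For
$v\in H^2(\Omega)$, the divergence theorem gives \eqref{cons-lim}, because
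${\bf n}=-\nu$ and $\nu\cdot\nabla\phi=0$ on $\partial\Omega$.

Finally, for $v\in H$ we apply the bound just proved to $S_\ep v$ and the bound
of Step~1 to $v-S_\ep v$. Lemma~\ref{lem:smooth} then yields \eqref{cons}.
\end{proof}

\subsection{Uniform estimates and existence}
The energy estimate and the $L^6$ estimate below follow
\cite[Section~3.1]{DRST}. The treatment of $\mu_\Omega$ for singular potentials
is a variant of the classical argument of \cite{KNP}. For a weak solution we
set
\[
\cD:=1+\|\partial_t\varphi\|+\|\nabla\mu\|+\|N\|+\|P(\varphi)^{1/2}(N-\mu)\|\,,
\qquad\kappa_\pm(\varphi):=1\mp\varphi_\Omega+P(\pm1)\,.
\]

\begin{proposition}
\label{prop:ex}
Assume {\bf H1}--{\bf H5}, and let the data be $\ep$-admissible. Then a weak
solution exists. Every weak solution satisfies $|\mu_\Omega|\leq C\cD$ and
\begin{equation}
\label{apriori}
\begin{split}
&\|\varphi\|_{H^1(0,T;H)\cap L^\infty(0,T;V_\ep\cap L^6(\Omega))}
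+\|B_\ep\varphi\|_{L^2(Q)}+\|\xi\|_{L^2(Q)}\\
&\qquad+\|\mu\|_{L^2(0,T;V)}
+\|N\|_{H^1(0,T;V^*)\cap L^\infty(0,T;H)\cap L^2(0,T;V)}\leq C\,.
\end{split}
\end{equation}
If $\psi$ is singular, then also
\begin{equation}
\label{nondeg}
\kappa_\pm(\varphi(t))\geq1/C\quad\forall\,t\in[0,T]\,,\qquad
\mu,N\in L^1(0,T;L^\infty(\Omega))\,.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the energy.} Let
$\mathcal E:=E_\ep(\varphi)+\int_\Omega\psi_1(\varphi)+\frac12\|\varphi\|^2+\frac12\|N\|^2$.
We test \eqref{eq1}, \eqref{eq2'}, and \eqref{eq3'} by $\mu$,
$\partial_t\varphi$, and $N$. The chain rule \cite[Lemme~3.3]{Br} gives
\begin{equation}
\label{energy}
\begin{split}
&\mathcal E'+\tau\|\partial_t\varphi\|^2
+\int_\Omega\big(m(\varphi)|\nabla\mu|^2+n(\varphi)|\nabla N|^2+P(\varphi)(N-\mu)^2\big)\\
&\qquad=\int_\Omega\big((\varphi-\pi_\chi(\varphi))\partial_t\varphi-h(\varphi)u\mu+wN\big)\,.
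\end{split}
\end{equation}
The inequalities of Poincar\'e, Young, and Gronwall bound $\mathcal E$ and the
time integral of the dissipation, provided that
\begin{equation}
\label{source}
-\mu_\Omega\int_\Omega h(\varphi)u\leq C(\cD+\mathcal E)\,.
\end{equation}
If $\psi$ is regular, the mean of \eqref{eq2} and {\bf H2} give
$|\mu_\Omega|\leq C(\cD+\mathcal E)$, and \eqref{source} follows.

Let $\psi$ be singular, so that $|\varphi|\leq1$. We test \eqref{eq2'} by
$\varphi\mp1$. Since $\xi(\varphi\mp1)\geq-\psi_1(\pm1)$, we get
$\pm\mu_\Omega(1\mp\varphi_\Omega)\leq C\cD$. By the definition of $\cD$ we
have $|\mu_\Omega|(P(\varphi))_\Omega\leq C\cD$. Furthermore
$|(P(\varphi))_\Omega-P(\pm1)|\leq C(1\mp\varphi_\Omega)$ and
$|h(\varphi)-h(\pm1)|\leq C(1\mp\varphi)$. Together with \eqref{adm2}, this
shows that
\begin{equation}
\label{kappa}
(\mu_\Omega)^\pm\kappa_\pm\leq C\cD\,,\qquad
\mp\int_\Omega h(\varphi)u\leq C\kappa_\pm\,,\qquad
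\int_\Omega P(\varphi)\leq C\kappa_\pm\,.
\end{equation}
The first two inequalities imply \eqref{source}.

Still in the singular case, $R$ is now bounded in $L^2(Q)$. By {\bf F1} and
{\bf F2}, $\mu-\mu_\Omega$ and $N$ are bounded in $L^1(0,T;L^\infty(\Omega))$.
Whenever $\kappa_-\leq1$ we have $\kappa_+\geq1$, and then \eqref{kappa} gives
\[
\kappa_-'=(R-h(\varphi)u)_\Omega
\geq-C\kappa_-\big(\|N\|_\infty+\|\mu-\mu_\Omega\|_\infty+\cD\big)\,.
\]
As $\kappa_-(\varphi^0)\geq1/M$, we conclude that $\kappa_-\geq1/C$. The
argument for $\kappa_+$ is symmetric. This proves $|\mu_\Omega|\leq C\cD$ and
\eqref{nondeg}.

\emph{Step 2: the remaining bounds.} By \eqref{eq2'}, $B_\ep\varphi+\xi$ is
bounded in $L^2(Q)$. The two summands are bounded separately, because
$(B_\ep\varphi,\xi)\geq0$. For $\ep>0$ this is the monotonicity of $\beta$. For
$\ep=0$ it holds for the minimal section of $\beta$ by Yosida approximation,
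and $\Delta\varphi=0$ a.e.\ on $\{|\varphi|=1\}$, the only set where $\beta$
may be multivalued.

Next we test \eqref{eq2'} by $\gamma_k(\varphi)$, where
$\gamma_k(r):=r\min\{|r|,k\}^4$. The terms $B_\ep\varphi$ and $\xi$ give
nonnegative contributions. Hence $Z_k:=1+\int_\Omega\int_0^\varphi\gamma_k$
satisfies $Z_k'\leq C(1+\|\mu+\chi N\|_6)Z_k$, and $k\to\infty$ gives the bound
in $L^\infty(0,T;L^6(\Omega))$. Consequently $R$ is bounded in
$L^2(0,T;L^{6/5}(\Omega))$ and $\partial_tN$ in $L^2(0,T;V^*)$.

\emph{Step 3: existence.} Keep $\ep$ fixed. We replace $P$ by
$\min\{P,k\}+1/k$ and $\beta$ by its Yosida approximation, and we discretize by
Galerkin's method in the basis $(\mathsf e_j)$. Eliminating $\mu$ leaves a
system of ordinary differential equations with a positive definite mass matrix.
We remove first the discretization, then the Yosida approximation, and then the
truncation of $P$.

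In the first two limits $P$ lies between two positive constants. Thus
$\|\mu\|\leq C_k\cD$, and \eqref{energy} closes directly. At the Galerkin level
$\xi$ is bounded because the approximation of $\beta$ is Lipschitz, and no
$L^6$ bound is needed; afterwards Step~2 applies. In the last limit Steps~1--2
apply uniformly for large $k$.

In each limit we therefore have a weakly convergent sequence
$(\varphi_j,\mu_j,N_j,\xi_j)$. By \cite[Cor.~4]{Si}, $N_j\to N$ in $L^2(Q)$ and
$\varphi_j\to\varphi$ in $C^0([0,T];V^*)$. If $\ep=0$, the same result gives
$\varphi_j\to\varphi$ in $C^0([0,T];H)$. If $\ep>0$, we test \eqref{eq2'} on
$(0,t)$ by $\varphi_j-\varphi$, or by $\varphi_j-\Pi_j\varphi$ in the Galerkin
scheme. The contribution of $\mu_j+\chi N_j$ tends to zero, since this sequence
is bounded in $L^2(0,T;V)$. The contribution of $B_\ep\varphi_j+\xi_j$ has a
nonnegative lower limit, by convexity and weak lower semicontinuity (in the
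second limit we also use that the Moreau envelopes increase to $\psi_1$). Hence
$\alpha(t):=\limsup_j\|\varphi_j(t)-\varphi(t)\|^2$ satisfies
$\alpha(t)\leq C\int_0^t\alpha$, so it vanishes. By equicontinuity,
$\varphi_j\to\varphi$ in $C^0([0,T];H)$.

Maximal monotonicity now identifies $\xi$. The bounded coefficients converge
a.e.\ along a subsequence, and the proliferation coefficients converge in
$L^2(0,T;L^{6/5}(\Omega))$ by Vitali's theorem. We can thus pass to the limit
in every term.
\end{proof}

\begin{remark}
\label{rem:compact}
The compactness argument of Step~3 applies equally to weak solutions with fixed
$\ep$ and fixed initial data, whose admissible controls converge weakly$^*$ in
$L^\infty(Q)$. A subsequence converges to a weak solution for the limit
controls.
\end{remark}

\section{Rate of convergence of the state systems}
\label{sec:state}

We now state the main result. It includes the case $\ep=0$, in which two local
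solutions are compared.

\begin{theorem}[Error estimate for the state systems]
\label{th:main}
Assume {\bf H1}--{\bf H5}, and let $\ep\in[0,\ep_0]$. Let
$(\varphi,\mu,\sigma)$ be a weak solution of the local system with
$0$-admissible data $(\varphi^0,\sigma^0,u,w)$. Let
$(\varphi_\ep,\mu_\ep,\sigma_\ep)$ be any weak solution of
\eqref{eq1}--\eqref{eq4} with $\ep$-admissible data
$(\varphi^0_\ep,\sigma^0_\ep,u_\ep,w_\ep)$. Set
\[
D_\ep:=\ep+\|\varphi^0_\ep-\varphi^0\|+\|\sigma^0_\ep-\sigma^0\|_{V^*}
+\|u_\ep-u\|_{L^1(Q)}+\|w_\ep-w\|_{L^1(Q)}\,.
\]
Then
\begin{equation}
\label{main}
\begin{split}
&\|\varphi_\ep-\varphi\|_{C^0([0,T];H)\cap L^2(0,T;V_\ep)}
+\|\sigma_\ep-\sigma\|_{C^0([0,T];W^*)\cap L^1(0,T;H)}\\
&\qquad+\sup_{t\in[0,T]}\Big\|\int_0^t(\mu_\ep-\mu)\,\xd s\Big\|\leq CD_\ep\,.
\end{split}
\end{equation}
In particular, the local system has exactly one weak solution.

Suppose moreover that, as $\ep\searrow0$, the initial data converge in
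$H\times H$ and the controls converge weakly$^*$ in $L^\infty(Q)$ to those of
the local system. Then the whole family satisfies
\begin{gather*}
\varphi_\ep\to\varphi\ \text{ in }C^0([0,T];H)\,,\qquad
\sigma_\ep\to\sigma\ \text{ in }L^2(Q)\cap C^0([0,T];V^*)\,,\\
\mu_\ep\rightharpoonup\mu\,,\quad N_\ep\rightharpoonup N\ \text{ in }L^2(0,T;V)\,.
\end{gather*}
\end{theorem}

\begin{remark}
\label{rem:cont}
Continuity of the coefficients is not enough for these conclusions. Take
$P\equiv0$, $h(r)=\min\{|r|^{1/2},1\}$, $u\equiv1$, $w\equiv0$,
$\varphi^0=\sigma^0=0$, and $T=1$. Then $\varphi=0$ and $\varphi=-t^2/4$, with
$\sigma=0$, both give solutions for every $\ep\geq0$. A family that alternates
between them does not converge.
\end{remark}

The proof of Theorem~\ref{th:main} is divided into five parts.

\subsection{The system for the differences}
A hat denotes a difference, as in $\hp:=\varphi_\ep-\varphi$ or
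$\hat m:=m(\varphi_\ep)-m(\varphi)$. Coefficients without an argument are
evaluated at the local solution $\varphi$, which belongs to $C^0([0,T];V)$. We
introduce
\begin{gather*}
\Lambda:=1+\|\varphi\|_W+\|\partial_t\varphi\|+\|\partial_t\varphi_\ep\|
+\|\xi\|+\|\xi_\ep\|+\|\mu_\ep\|_V+\|N_\ep\|_V\,,\\
e:=\|\hp\|_{V_\ep}+\ep\Lambda\,,\qquad v_1:=S_\ep\hp\,,\qquad v_2:=\hp-v_1\,,
\qquad r_\ep:=B_\ep\varphi+\Delta\varphi\,.
\end{gather*}
By \eqref{apriori}, $\int_0^T\Lambda^2\leq C$. Lemmas~\ref{lem:smooth} and
\ref{lem:cons} and \eqref{basic} give
\begin{equation}
\label{split}
\|v_1\|_V+(\Lambda\|v_2\|)^{1/2}+\|\partial_tv_2\|_{V^*}
+\|B_\ep\hp+r_\ep\|_{V^*}\leq Ce\,,\qquad\|v_2\|\leq C\ep e\,.
\end{equation}
Since $m$ and $n$ are bounded and Lipschitz,
\begin{equation}
\label{mhat}
|\hat m|+|\hat n|\leq C\min\{1,|\hp|\}\leq C\big(|v_1|+|v_2|^{1/2}\big)\,.
\end{equation}
By \eqref{apriori} and Lemma~\ref{lem:smooth} we have $\|v_2\|_6\leq C$, so
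that $\|\hp\|_3\leq C\|v_1\|_V+C\|v_2\|^{1/2}\leq Ce$. Hence {\bf H5} implies
\begin{equation}
\label{Pbounds}
\|P\|_{3/2}\leq C\,,\qquad\|\partial_tP\|_1\leq C\Lambda\,,\qquad
\|\hat P\|_{6/5}\leq C\|\hp\|_3\leq Ce\,.
\end{equation}

Let $A(t):V\to V^*$ be given by $Av:=-\div(m\nabla v)+Pv$. The differences
satisfy
\begin{align}
\label{d1}
&\partial_t\hp+A\hat\mu=U:=P\hat N+\div(\hat m\nabla\mu_\ep)
+\hat P(N_\ep-\mu_\ep)-\hat hu_\ep-h\hat u\,,\\
\label{d2}
&\hat\mu-\tau\partial_t\hp=\hat f:=B_\ep\hp+r_\ep+\hat\xi-C_\psi\hp-\chi\hs\,,\\
\label{d3}
&\partial_t\hs-\div(n\nabla\hat N)=\div(\hat n\nabla N_\ep)+\hat w-\hat R\,.
\end{align}
By monotonicity, $\hat\xi\hp\geq0$. For a compact set $K\subset I_\psi$,
$\beta$ is Lipschitz in a neighborhood of $K$. Distinguishing between small and
large $|\hp|$, we find
\begin{equation}
\label{xihat}
|\hat\xi|\leq C_K\big(|\hp|+\hat\xi\hp\big)\quad\text{a.e.\ on }\{\varphi\in K\}\,.
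\end{equation}

We set $b(t):=1+\|P(\varphi(t))\|$ and
$\|v\|_*:=\sup\{(v,\zeta):\|\zeta\|_V+\|\zeta\|_\infty\leq1\}$. With an
interval $\cI=[t_1,t_2]\subset[0,T]$ we associate
$Q_\cI:=\cI\times\Omega$ and the finite quantities
\begin{gather*}
\delta:=\int_\cI\Lambda^2\,,\qquad
X:=\sup_\cI\|\hp\|+\|e\|_{L^2(\cI)}\,,\qquad
Y:=\int_\cI b\,\|\hs\|\,,\\
D:=\ep+\|\hp(t_1)\|+\|\hs(t_1)\|_*+\|\hat u\|_{L^1(Q)}+\|\hat w\|_{L^1(Q)}\,.
\end{gather*}
Note that $|\cI|\leq\delta\leq C$. We shall prove that $X+Y\leq CD$ when
$\delta$ is small.

The weight $b$ satisfies
\begin{equation}
\label{hardy}
b\leq C\Lambda^{1/2}\,,\qquad
\sup_{t\in\cI}\int_\cI|t-s|^{-3/4}b(s)\,\xd s\leq C\delta^{1/4}\,.
\end{equation}
This is obvious if $P$ is bounded. In general, let
$a_j:=(\varphi,\mathsf e_j)$ and $q:=\sum_j\lambda_j^{5/4}a_j^2$. Since
$\|\varphi\|_8^4\leq\|\varphi\|_6^2\|\varphi\|_{12}^2$ and
$H^{5/4}(\Omega)\subset L^{12}(\Omega)$, we have $b\leq C(1+q)$. H\"older's
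inequality gives $q\leq C\|\varphi\|_V^{3/2}\|\varphi\|_W^{1/2}\leq C\Lambda^{1/2}$.
With $\rho:=\min\{|\cI|,\lambda_j^{-1}\}$, we have
\[
\int_\cI|t-s|^{-3/4}a_j^2\,\xd s
\leq8\rho^{1/4}\sup_\cI a_j^2+\rho^{-3/4}\int_\cI a_j^2
\leq C\int_\cI\big(\rho^{-3/4}a_j^2+\rho^{5/4}|a_j'|^2\big)\,.
\]
Multiplying by $\lambda_j^{5/4}$ and summing, we obtain
\[
\int_\cI|t-s|^{-3/4}q\,\xd s\leq C|\cI|^{-3/4}\int_\cI\Lambda^{1/2}+C\int_\cI\Lambda^2
\leq C\delta^{1/4}\,,
\]
which proves \eqref{hardy}.

\subsection{An elliptic estimate}
Let $G(t):=(1+\tau A(t))^{-1}:V^*\to V$. We define
\[
\mathcal B_t:=\{f_1+Pf_2:\|f_1\|\leq1,\ \|f_2\|_\infty\leq1\}\,,\qquad
|v|_t:=\|v\|+\int_\Omega P|v|=\sup_{f\in\mathcal B_t}\int_\Omega vf\,.
\]
Observe that $|v|_t\leq b(t)\|v\|$ and $|v|_t\leq C\|v\|_\infty$.

\begin{lemma}
\label{lem:ell}
Let $f\in\mathcal B_t$ and $p:=G(t)f$. Then, for every $t$,
\begin{equation}
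\label{ell1}
\|p\|_\infty\leq C\,,\qquad\|\eta\nabla p\|\leq C\|\eta\|_V\quad\forall\,\eta\in V\,,
\end{equation}
and, for a.e.\ $t$,
\begin{equation}
\label{ell2}
\|\nabla p\|_4\leq C\Lambda^{1/2}\,,\qquad\|\hat m\nabla p\|\leq Ce\,.
\end{equation}
\end{lemma}

\begin{proof}
We test $p+\tau Ap=f_1+Pf_2$ by $(p-l)^+$ with $l\geq1/\tau$. As
$P(\tau p-f_2)(p-l)^+\geq0$, {\bf F1} bounds $p$ from above, and likewise from
below. Testing by $p\eta^2$ with $\eta$ smooth gives
\[
\tau M_*\|\eta\nabla p\|^2\leq C\|\eta\nabla p\|\|\nabla\eta\|+C\|f\|_{3/2}\|\eta\|_6^2\,.
\]
This is Caccioppoli's inequality. It proves \eqref{ell1} for smooth $\eta$, and
then for $\eta\in V$ by Fatou's lemma.

The choice $\eta=\partial_i\varphi$ shows that
$\|\nabla m\cdot\nabla p\|\leq C\Lambda$. Testing by $v/m$ with $v$ smooth, we
see that $p$ is a weak solution of the homogeneous Neumann problem for
\[
-\tau\Delta p=m^{-1}\big(f-p-\tau Pp+\tau\nabla m\cdot\nabla p\big)\,.
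\]
By \eqref{hardy}, the right-hand side has $H$-norm at most $C\Lambda$. Hence
$\|p\|_W\leq C\Lambda$, and {\bf F3} gives the first bound in \eqref{ell2}.
Finally, by \eqref{mhat} and \eqref{split},
\[
\|\hat m\nabla p\|\leq C\|v_1\|_V+C\|v_2\|^{1/2}\|\nabla p\|_4\leq Ce\,.\qedhere
\]
\end{proof}

Since $G$ is symmetric, $|GU|_t=\sup_{f\in\mathcal B_t}\langle U,Gf\rangle$.
Lemma~\ref{lem:ell} and \eqref{Pbounds} therefore yield
\begin{equation}
\label{GU}
|GU|_t\leq C\big(\Lambda e+b\|\hs\|+\|\hat u\|_1\big)\,.
\end{equation}

\subsection{Estimate of the phase variable}
From \eqref{d1}--\eqref{d2} we get $\hat\mu=G(\hat f+\tau U)$, and thus
\begin{equation}
\label{reduced}
\tau\partial_t\hp+(1-G)\hat f=\tau GU\,.
\end{equation}
As $P$ may vanish, $1-G$ need not be invertible. We correct it by an operator
of rank one, supported where $\beta$ is Lipschitz.

There is a Lipschitz function $\Theta:\R\to[0,1]$, with compact support in
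$I_\psi$ and independent of the solutions, such that $\theta:=\Theta(\varphi)$
satisfies
\begin{equation}
\label{theta}
\int_\Omega(P+\theta)\geq1/C\qquad\text{for all }t\in[0,T]\,.
\end{equation}
Indeed, by Proposition~\ref{prop:ex}, $\varphi(t)$ belongs to the set
$\mathcal K$ of all $\phi$ such that $\|\phi\|_V\leq C$ and, in the singular
case, $|\phi|\leq1$ and $\kappa_\pm(\phi)\geq1/C$. This set is compact in $H$.
If $\phi\in\mathcal K$ and $\{\phi\in I_\psi\}$ is a null set, then
$\phi\equiv\pm1$ because $\phi\in V$, and $P(\phi)=\kappa_\pm(\phi)>0$. Choose
cut-off functions $\Theta_j$ that increase to $1_{I_\psi}$. The open sets
$\{\phi\in H:\int_\Omega(\min\{P(\phi),1\}+\Theta_j(\phi))>1/j\}$ increase and
cover $\mathcal K$, so one of them contains $\mathcal K$.

Define the bounded self-adjoint operators
\[
L(t):H\to H\,,\qquad Lv:=v-Gv+(\theta,v)\theta\,.
\]
They are uniformly coercive. To see this, put $p:=Gv$, so that
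\[
(Lv,v)=\|v-p\|^2+\tau\int_\Omega\big(m|\nabla p|^2+Pp^2\big)+(\theta,v)^2\,.
\]
The right-hand side controls $\|\nabla p\|^2$ and
$|\int_\Omega(P+\theta)p|^2$. Since $\|P+\theta\|_{3/2}\leq C$, the
Sobolev--Poincar\'e inequality and \eqref{theta} show that it controls
$|p_\Omega|^2$, and hence $\|v\|^2$.

We set
\[
y:=L^{-1}\hp\,,\qquad z:=y-\hp=Gy-(\theta,y)\theta\,.
\]
Applying \eqref{ell1} to $L^{-1}v-v=GL^{-1}v-(\theta,L^{-1}v)\theta$, we find
\begin{equation}
\label{zbound}
\|z\|_\infty+\|z\|_V\leq C\|\hp\|\,,\qquad|L^{-1}v|_t\leq C|v|_t\,.
\end{equation}

We next differentiate $y$ in time. The resolvent identity
\[
((G(s)-G(t))v,f)=-\tau\langle(A(s)-A(t))G(s)v,G(t)f\rangle
\]
and the continuity of $\varphi$ in $V$ show that $t\mapsto(L(t)v,v')$ is
continuous for $v,v'\in H$. Combined with Lemma~\ref{lem:ell},
\eqref{Pbounds}, and \eqref{hardy}, the same identity gives, for $k>0$ and
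a.e.\ $t$,
\[
\frac1k\big|(L(t+k)-L(t))v\big|_t
\leq C\|v\|\,\Lambda(t+k)^{1/2}\Lambda(t)^{1/2}\,\frac1k\int_t^{t+k}\Lambda\,.
\]
As $k\to0$, the right-hand side converges to $C\|v\|\Lambda^2$ in $L^1$, and
a.e.\ along a sequence. Therefore
$\|L(t)-L(s)\|_{\mathcal L(H)}\leq C\int_s^t\Lambda^2$ for all $s<t$. It
follows that $y\in W^{1,1}(0,T;H)$ and that, for a.e.\ $t$,
\begin{equation}
\label{Ldot}
\dot Ly:=\partial_t\hp-L\partial_ty=\lim_{k\to0}\frac{L(t+k)-L(t)}k\,y(t)
\quad\text{satisfies}\quad|\dot Ly|_t\leq C\Lambda^2\|\hp\|\,.
\end{equation}

Put $F:=\tau\partial_ty+\hat f$. By \eqref{d2} this means
\begin{equation}
\label{yeq}
\tau\partial_ty+B_\ep\hp+r_\ep+\hat\xi=F+C_\psi\hp+\chi\hs\,,\qquad
\hat\mu=F-\tau\partial_tz\,.
\end{equation}
By \eqref{reduced} we have $LF=\tau GU+(\theta,\hat f)\theta-\tau\dot Ly$.
Moreover $\|\theta\|_V\leq C$, so \eqref{split} and \eqref{xihat} give
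$|(\theta,\hat f)|\leq C(e+\Lambda\|\hp\|+\|\hs\|)$. We infer from \eqref{GU},
\eqref{zbound}, and \eqref{Ldot} that
\begin{equation}
\label{Fbound}
\int_\cI|F|_t\,\xd t
\leq C\int_\cI\big(\Lambda^2\|\hp\|+\Lambda e+b\|\hs\|+\|\hat u\|_1\big)
\leq C\big(\delta^{1/2}X+Y+D\big)\,.
\end{equation}

We now test the first equation in \eqref{yeq} by $\hp=Ly$. We have
\[
2(\partial_ty,\hp)=\frac{\xd}{\xd t}(Ly,y)-(\dot Ly,y)\,,\qquad
|(r_\ep,\hp)|\leq C\ep\Lambda e\,,
\]
and $(Ly,y)$ is comparable to $\|\hp\|^2$. Integration in time gives
\begin{equation}
\label{phase}
X^2+\int_{Q_\cI}\hat\xi\hp\leq CD^2+CX\big(\delta^{1/2}X+Y+D\big)\,.
\end{equation}

\subsection{A parabolic estimate}
To estimate $Y$ we need a parabolic counterpart of Lemma~\ref{lem:ell}. No
smallness of $\delta$ is required here.

\begin{lemma}
\label{lem:par}
Let $\zeta$ be the variational solution of
$\pm\partial_t\zeta-\div(n\nabla\zeta)=g$ on $\cI$, with datum $\zeta^0$ at
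$t_1$ for the upper sign and at $t_2$ for the lower sign. Suppose that
\[
\|\zeta^0\|_V+\|\zeta^0\|_\infty+\|g\|_{L^4(\cI;H)}
+\sup_{t\in\cI}\int_\cI|t-s|^{-3/4}\|g(s)\|\,\xd s\leq C_0\,.
\]
Then, with $C$ depending also on $C_0$,
\begin{align}
\label{par1}
&\|\zeta\|_{L^\infty(Q_\cI)}+\|\zeta\|_{H^1(\cI;H)\cap C^0(\cI;V)\cap L^2(\cI;W)}
+\|\nabla\zeta\|_{L^4(Q_\cI)}\leq C\,,\\
\label{par2}
&\|\hat n\nabla\zeta\|_{L^2(Q_\cI)}\leq C(X+Y+D)\,.
\end{align}
\end{lemma}

\begin{proof}
By {\bf F2}, $\zeta$ is bounded, with a bound that does not change when $n$ is
replaced by $n(\Pi_j\varphi)$. By linearity we may assume that this bound is
$1$.

\emph{Step 1: a weighted inequality.} Suppose for the moment that
$\zeta\in H^1(\cI;H)\cap L^2(\cI;W)$. Put $\omega:=\zeta^2/2$ for the upper
sign and $\omega:=(1-\zeta^2)/2$ for the lower sign. In both cases
\[
0\leq\omega\leq\tfrac12\,,\qquad|\nabla\omega|\leq|\nabla\zeta|\,,\qquad
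\partial_t\omega=\pm\zeta\partial_t\zeta\,.
\]
Let $\eta\in W^{1,1}(\cI;H)\cap L^\infty(\cI;V)$ be scalar or vector valued. We
test the equation by $\zeta|\eta|^2$ and integrate by parts in time. All terms
are integrable, because $\nabla\zeta\in L^2(\cI;L^6(\Omega))$. By {\bf F3},
\[
\int_{Q_\cI}|g||\eta|^2\leq\|g\|_{L^4(\cI;H)}\|\eta\|_{L^{8/3}(\cI;L^4(\Omega))}^2
\leq C\|\eta\|^2_{L^\infty(\cI;H)\cap L^2(\cI;V)}\,.
\]
Young's inequality then gives
\begin{equation}
\label{cacc}
\frac{M_*}2\int_{Q_\cI}|\eta|^2|\nabla\zeta|^2
\leq C\|\eta\|^2_{L^\infty(\cI;H)\cap L^2(\cI;V)}
+2\int_{Q_\cI}\omega\,\eta\cdot\partial_t\eta\,.
\end{equation}
Only the upper and lower bounds of the coefficient have been used.

\emph{Step 2: regularity.} Let $\phi:=\Pi_j\varphi$, and let $\zeta_j$ solve
the problem with coefficient $n(\phi)$. This coefficient belongs to
$L^\infty(\cI;W^{1,\infty}(\Omega))$, so $\zeta_j$ has the regularity assumed
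in Step~1, as one sees by testing a Galerkin scheme by $-\Delta\zeta_j$. We
apply \eqref{cacc} to $\zeta_j$ with $\eta=\nabla\phi$. Since
$\partial_{\bf n}\phi=0$,
\[
\int_{Q_\cI}\omega\nabla\phi\cdot\partial_t\nabla\phi
=-\int_{Q_\cI}\partial_t\phi\,(\omega\Delta\phi+\nabla\omega\cdot\nabla\phi)
\leq C+C\big\||\nabla\phi||\nabla\zeta_j|\big\|_{L^2(Q_\cI)}\,.
\]
Thus $|\nabla\phi||\nabla\zeta_j|$ is bounded in $L^2(Q_\cI)$ uniformly in $j$,
and so is $\pm\partial_t\zeta_j-n(\phi)\Delta\zeta_j$. Testing by
$-\Delta\zeta_j$ and using {\bf F3}, we obtain \eqref{par1} for $\zeta_j$.
Variational solutions of the linear problem are unique, so $\zeta_j$ converges
weakly to $\zeta$. This proves \eqref{par1}, and \eqref{cacc} now holds for
$\zeta$ itself.

\emph{Step 3: the choice of the weight.} Let $l:=\|z\|_{L^\infty(Q_\cI)}$, so
that $l\leq CX$. Define
\[
\mathcal T(r):=\operatorname{sign}(r)(|r|-l)^+\,,\qquad
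\eta:=\mathcal T(y-v_2)=\mathcal T(v_1+z)\,.
\]
This $\eta$ is admissible in \eqref{cacc}, its norm in
$L^\infty(\cI;H)\cap L^2(\cI;V)$ is at most $CX$, and $|v_1|\leq|\eta|+2l$.
By \eqref{yeq},
\[
\tau\eta\,\partial_t\eta=\eta\,(F+C_\psi\hp+\chi\hs)
-\eta\,(B_\ep\hp+r_\ep+\tau\partial_tv_2)-\eta\,\hat\xi\,.
\]
We multiply by $\omega$ and integrate over $Q_\cI$. By \eqref{Fbound}, the
first term contributes at most $CX(X+Y+D)$. By \eqref{split}, the second
contributes at most
\[
CX\|\omega\eta\|_{L^2(\cI;V)}\leq CX\big(X+\|\eta\nabla\zeta\|_{L^2(Q_\cI)}\big)\,.
\]
For the third, recall that $y=\hp+z$ and $|z|\leq l$. Where
$\mathcal T(y)\neq0$, the function $\hp$ is therefore nonzero and has the sign
of $\mathcal T(y)$. Hence $\hat\xi\,\mathcal T(y)\geq0$. Since
$|\eta-\mathcal T(y)|\leq|v_2|$ and $\omega\geq0$, \eqref{split} gives
\[
-\int_{Q_\cI}\omega\,\eta\,\hat\xi\leq\int_\cI\Lambda\|v_2\|\leq CX^2\,.
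\]
We conclude from \eqref{cacc} that
$\|\eta\nabla\zeta\|_{L^2(Q_\cI)}\leq C(X+Y+D)$. The same bound then holds for
$v_1\nabla\zeta$. Lastly,
\[
\big\||v_2|^{1/2}\nabla\zeta\big\|_{L^2(Q_\cI)}
\leq\|v_2\|_{L^2(Q_\cI)}^{1/2}\|\nabla\zeta\|_{L^4(Q_\cI)}
\leq C(\ep X)^{1/2}\leq C(X+D)\,,
\]
and \eqref{par2} follows from \eqref{mhat}.
\end{proof}

\subsection{Estimate of the nutrient and conclusion}
Let $\zeta$ be as in Lemma~\ref{lem:par}, with the lower sign. We test
\eqref{d3} by $\zeta$, and the equation for $\zeta$ by $\hat N=\hs-\chi\hp$.
This gives
\begin{equation}
\label{dual}
\begin{split}
(\hs(t_2),\zeta^0)+\int_{Q_\cI}\hs g
&=(\hs(t_1),\zeta(t_1))+\int_{Q_\cI}\hat w\zeta\\
&\quad+\int_{Q_\cI}\big(\chi\hp\,(\partial_t\zeta+g)-\hat n\nabla N_\ep\cdot\nabla\zeta\big)
-\int_{Q_\cI}\hat R\zeta\,.
\end{split}
\end{equation}
The first two terms on the right are bounded by $CD$. By
\eqref{par1}--\eqref{par2}, the third is bounded by $C\delta^{1/2}(X+Y+D)$. For
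the last one we use \eqref{yeq} to write
\begin{equation}
\label{Rhat}
\hat R=\tau P\partial_tz+R_1\,,\qquad
R_1:=P(\hat N-F)+\hat P(N_\ep-\mu_\ep)\,.
\end{equation}
By \eqref{Pbounds} and \eqref{Fbound}, $\|R_1\|_{L^1(Q_\cI)}\leq C(X+Y+D)$. An
integration by parts in time, together with $|z|\leq CX$, \eqref{Pbounds}, and
$\|P\|_{L^2(Q_\cI)}\leq C\delta^{1/2}$, shows that
\begin{align*}
\Big|\int_{Q_\cI}P\zeta\,\partial_tz\Big|
&=\Big|\Big[\int_\Omega P\zeta z\Big]_{t_1}^{t_2}
-\int_{Q_\cI}z\,(\zeta\partial_tP+P\partial_t\zeta)\Big|\\
&\leq CX\big(\|\zeta\|_{L^\infty(Q_\cI)}+\delta^{1/2}\big)\,.
\end{align*}
Altogether,
\begin{equation}
\label{dual2}
(\hs(t_2),\zeta^0)+\int_{Q_\cI}\hs g
\leq CD+C\big(\delta^{1/2}+\|\zeta\|_{L^\infty(Q_\cI)}\big)(X+Y+D)\,.
\end{equation}

We first choose $\zeta^0=0$ and $g=b\,\hs/\|\hs\|$, with $g=0$ at the times
when $\hs=0$. By \eqref{hardy}, Lemma~\ref{lem:par} applies, and {\bf F2} gives
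$\|\zeta\|_{L^\infty(Q_\cI)}\leq C\delta^{1/4}$. Hence
\[
Y\leq CD+C\delta^{1/4}(X+Y+D)\,.
\]
In view of \eqref{phase}, there is $\delta_0>0$, with the same dependencies as
$C$, such that $X+Y\leq CD$ whenever $\delta\leq\delta_0$. We then choose $g=0$
and an arbitrary $\zeta^0$ with $\|\zeta^0\|_V+\|\zeta^0\|_\infty\leq1$ in
\eqref{dual2}, and obtain $\|\hs(t_2)\|_*\leq CD$.

The interval $[0,T]$ can be divided into at most $1+C/\delta_0$ intervals with
$\delta\leq\delta_0$. Iterating over them we obtain, for $\cI=[0,T]$,
\begin{equation}
\label{global}
X+Y+\sup_{[0,T]}\|\hs\|_*+\int_0^T|F|_t\,\xd t\leq CD_\ep\,,\qquad
\int_Q\hat\xi\hp\leq CD_\ep^2\,.
\end{equation}
Since $\|\cdot\|_{W^*}\leq C\|\cdot\|_*$ and $\hat\mu=F-\tau\partial_tz$, this
proves \eqref{main}. For $\ep=0$ it gives uniqueness.

For the last assertion of the theorem, consider the local solutions with data
$(\varphi^0,\sigma^0,u_\ep,w_\ep)$. By Remark~\ref{rem:compact} and uniqueness,
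they converge to $(\varphi,\mu,\sigma)$. By \eqref{main}, their distance from
$(\varphi_\ep,\mu_\ep,\sigma_\ep)$ tends to zero. The stated convergences now
follow from \eqref{apriori} and \cite[Cor.~4]{Si}. The proof of
Theorem~\ref{th:main} is complete.\qed

\begin{remark}
\label{rem:w}
The proof uses the data only through \eqref{apriori}, \eqref{nondeg}, and the
bound on the controls, so it may be started at any time. Moreover, $\hat w$
appears only in \eqref{dual}, where it can be integrated by parts in time.
Hence $\|\hat w\|_{L^1(Q)}$ may be replaced in $D_\ep$ by
$\sup_t\|\int_0^t\hat w\,\xd s\|$.
\end{remark}

\section{Convergence in stronger norms}
\label{sec:strong}

In this section $P$ is bounded and Lipschitz, as in the uniqueness result of
\cite{DRST}, but it may still vanish. For singular potentials this is no
restriction.

\begin{theorem}[Nutrient and chemical potential]
\label{th:strong}
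In the setting of Theorem~\ref{th:main}, let $P\in W^{1,\infty}(\R)$. Set
\[
D_\ep':=\ep+\|\varphi^0_\ep-\varphi^0\|+\|\sigma^0_\ep-\sigma^0\|
+\|u_\ep-u\|_{L^2(Q)}+\|w_\ep-w\|_{L^2(Q)}\,,
\]
and consider the estimate
\begin{equation}
\label{strong}
\|\sigma_\ep-\sigma\|_{C^0([t_0,T];H)}+\|N_\ep-N\|_{L^2(t_0,T;V)}\leq CD_\ep'\,.
\end{equation}
\begin{enumerate}[label={\rm(\roman*)}]
\item If $n$ is constant, then \eqref{strong} holds with $t_0=0$.
\item If $\|\partial_tu\|_{L^1(Q)}\leq M$, then \eqref{strong} holds for every
$t_0\in(0,T)$, with $C$ depending on $t_0$. If in addition $\psi$ is regular
and $|\psi''(r)|\leq M_\psi(1+r^2)$, then also
$\|\mu_\ep-\mu\|_{L^2(t_0,T;V)}\leq CD_\ep'$.
\item If the data converge as in Theorem~\ref{th:main}, then
$\sigma_\ep\to\sigma$ in $C^0([0,T];H)$ and $N_\ep\to N$ in $L^2(0,T;V)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec:state}, with $\cI=[0,T]$. We rewrite
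\eqref{d3} as
\begin{equation}
\label{d3'}
\partial_t\hs-\div(n(\varphi_\ep)\nabla\hat N)=\div(\hat n\nabla N)+\hat w-\hat R\,,
\end{equation}
and we introduce
\[
\varsigma:=\hs-\chi v_2+\tau Pz=\hat N+\chi v_1+\tau Pz\,.
\]
By \eqref{zbound} and \eqref{global}, the norms of $\varsigma-\hs$ in
$C^0([0,T];H)$ and of $\varsigma-\hat N$ in $L^2(0,T;V)$ are at most $CD_\ep'$.
By \eqref{Rhat},
\begin{equation}
\label{vs}
\partial_t\varsigma-\div(n(\varphi_\ep)\nabla\varsigma)=\div(\hat n\nabla N)+\mathcal F\,,
\end{equation}
where
\[
\mathcal F:=\hat w-R_1-\chi\partial_tv_2+\tau z\,\partial_tP
-\div\big(n(\varphi_\ep)\nabla(\varsigma-\hat N)\big)\,.
\]
We use \eqref{split}, \eqref{zbound}, \eqref{global}, and
$\|\hat P(N_\ep-\mu_\ep)\|_{3/2}\leq C\Lambda\|\hp\|$. They show that the norm
of $\mathcal F$ in $L^1(0,T;H)+L^2(0,T;V^*)$ is at most $CD_\ep'$.

(i) Here $\hat n=0$, and it suffices to test \eqref{vs} by $\varsigma$.

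(ii) Constants may now depend on $t_0$. We first show that
\begin{equation}
\label{smoothing}
\|\partial_t\varphi\|+\|\mu\|_V\leq C\quad\text{a.e.\ in }(t_0/2,T)\,.
\end{equation}
We apply Theorem~\ref{th:main} with $\ep=0$, in the form given in
Remark~\ref{rem:w}, to the local solution and its time translate by a small
$k>0$. For $0<s<t_0/2<t<T-k$ this yields
\[
\|\varphi(t+k)-\varphi(t)\|
\leq C\big(k+\|\varphi(s+k)-\varphi(s)\|+\|\sigma(s+k)-\sigma(s)\|_{V^*}\big)\,.
\]
By \eqref{apriori}, the average in $s$ of the right-hand side is at most $Ck$.
This bounds $\partial_t\varphi$. Testing \eqref{eq1} by $\mu$ then gives
$\|\nabla\mu\|^2+\int_\Omega P\mu^2\leq C\|\mu\|$ on $(t_0/2,T)$. Since
$\|\mu\|\leq C\cD$ by Proposition~\ref{prop:ex}, \eqref{smoothing} follows.

Let $\vartheta$ be a smooth function of $t$ that equals $0$ on $[0,t_0/2]$ and
$1$ on $[t_0,T]$. By \eqref{eq3'} and \eqref{smoothing}, $\zeta:=\vartheta N$
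solves the forward problem of Lemma~\ref{lem:par} with $\zeta^0=0$ and with $g$
bounded in $L^\infty(0,T;H)$. Hence
$\|\vartheta\hat n\nabla N\|_{L^2(Q)}\leq CD_\ep'$. By \eqref{global} we also
have $\|\vartheta'\varsigma\|_{L^1(0,T;H)}\leq CD_\ep'$. Testing \eqref{vs} by
$\vartheta^2\varsigma$ proves \eqref{strong}.

For the chemical potential, note that
$\mu=G\big(\mu+\tau(PN-hu-\partial_t\varphi)\big)$. By \eqref{smoothing} and
Lemma~\ref{lem:ell}, $\|\hat m\nabla\mu\|\leq Ce$ on $(t_0,T)$. The growth of
$\psi''$ gives $\|\hat\xi\|_{6/5}\leq C\|\hp\|$. Now
\begin{align*}
&\hat\mu-\tau\div(m(\varphi_\ep)\nabla\hat\mu)+\tau P(\varphi_\ep)\hat\mu\\
&\qquad=\hat f+\tau\big(\div(\hat m\nabla\mu)+P(\varphi_\ep)\hat N
+\hat P(N-\mu)-\hat hu_\ep-h\hat u\big)\,,
\end{align*}
and on $(t_0,T)$ the right-hand side has $V^*$-norm at most
$C(e+\|\hs\|+\|\hat u\|)$. We test by $\hat\mu$ and use \eqref{global} and
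\eqref{strong}.

(iii) We test \eqref{d3'} by $\hat N$. As
$\hat w-\hat R-\chi\partial_t\hp$ is bounded in $L^2(Q)$, we obtain
\[
\|\hat N\|^2_{C^0([0,T];H)\cap L^2(0,T;V)}
\leq C\big(\|\hat N(0)\|^2+\|\hat n\nabla N\|_{L^2(Q)}^2+\|\hat N\|_{L^2(Q)}\big)\,.
\]
The right-hand side tends to zero by Theorem~\ref{th:main} and dominated
convergence.
\end{proof}

\begin{remark}
Theorems~\ref{th:main} and \ref{th:strong} apply uniformly on the set of
admissible controls of \cite{DRST}, which is bounded in
$[L^\infty(Q)\cap H^1(0,T;H)]\times L^\infty(Q)$. Consider the quadratic
tracking cost of that paper, with a nutrient target in $L^\infty(0,T;H)$, and
give the two systems the same initial data. Then the nonlocal and the local
cost of any control differ by at most $C\ep$, and so do their infima. By
Theorem~\ref{th:strong}(ii), this remains true if the cost also contains a
final-time target for the nutrient. We make no claim here about the adjoint
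systems.
\end{remark}

\section{Optimality of the rate}
\label{sec:lower}

By \eqref{cons-lim}, the consistency error of order $\ep$ is concentrated on
$\partial\Omega$. We show that the other terms of the equation cannot cancel
it.

\begin{theorem}[Lower bound]
\label{th:lower}
In the setting of Theorem~\ref{th:main}, fix the data of the local system, and
suppose that $D_\ep=O(\ep)$ as $\ep\searrow0$; this holds, for instance, if the
two systems have the same data. Assume that the trace of $\varphi^0$ is not
locally constant on $\partial\Omega$. If $\psi$ is singular, assume also that
$\|\varphi^0\|_\infty<1$. Then
\[
0<\liminf_{\ep\searrow0}\frac{\|\varphi_\ep-\varphi\|_{L^2(Q)}}\ep
\qquad\text{and}\qquad
\limsup_{\ep\searrow0}\frac{\|\varphi_\ep-\varphi\|_{C^0([0,T];H)}}\ep<+\infty\,.
\]
\end{theorem}

\begin{proof}
The upper bound is contained in \eqref{main}. Suppose that
$\ep^{-1}\hp\to0$ in $L^2(Q)$ along a sequence. Let
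$\vartheta\in C_c^\infty(0,T)$ and $\gamma\in C_c^\infty(I_\psi)$, and let
$\varrho\in C^\infty(\overline\Omega;[0,1])$ equal $1$ near $\partial\Omega$.
The function $v:=\vartheta\varrho\,\gamma(\varphi)$ is bounded and belongs to
$H^1(0,T;H)\cap L^\infty(0,T;V)$, and $v(t)\in H^2(\Omega)$ for a.e.\ $t$. We
test the first equation in \eqref{yeq} by $\ep^{-1}v$, integrate over $(0,T)$,
and examine each term. Below, $C$ may depend on $\vartheta$ and $\gamma$, but
not on $\varrho$ or $\ep$.

The term containing $\partial_ty$ equals $-\tau\ep^{-1}\int_Qy\,\partial_tv$.
It tends to zero, because $\|y\|\leq C\|\hp\|$.

The functionals $v'\mapsto\ep^{-1}\int_0^T(B_\ep\hp,v')$ are uniformly bounded
on $L^2(0,T;V)$, by \eqref{basic} and \eqref{main}. They tend to zero on the
dense subspace $L^2(0,T;W)$, by the symmetry of $B_\ep$ and the first bound in
\eqref{cons}. Hence they tend to zero at $v$.

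By \eqref{xihat} and \eqref{global},
\[
\ep^{-1}\int_Q|\hat\xi v|\leq C\ep^{-1}\|\hp\|_{L^1(Q)}+C\ep\to0\,.
\]
Again by \eqref{global}, the right-hand side of \eqref{yeq} contributes at most
$C\|v\|_{L^\infty(0,T;H)}\leq C\|\varrho\|$.

In the term containing $r_\ep$ we pass to the limit by \eqref{cons},
\eqref{cons-lim}, and dominated convergence. We arrive at
\[
c_J\Big|\int_0^T\vartheta\int_{\partial\Omega}
\gamma'(\varphi)|\nabla\varphi|^2\,\xd\mathcal H^{d-1}\,\xd t\Big|
\leq C\|\varrho\|\,.
\]
Since $\|\varrho\|$ can be made arbitrarily small, the left-hand side vanishes.
Let $\gamma$ run through a sequence of functions that equal the identity on
compact intervals exhausting $I_\psi$. We conclude that $\nabla\varphi(t)=0$ on
$\partial\Omega$ for a.e.\ $t$ such that $\varphi(t)$ takes its values in a
compact subset of $I_\psi$.

If $\psi$ is regular, this last condition holds for a.e.\ $t$, because
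$W\subset C^0(\overline\Omega)$. If $\psi$ is singular, then
$f:=\mu+\chi N-\pi_\chi(\varphi)$ belongs to $L^1(0,T;L^\infty(\Omega))$ by
\eqref{nondeg}. Let $l(t):=\|\varphi^0\|_\infty+\tau^{-1}\int_0^t\|f\|_\infty$.
Testing \eqref{eq2'} by $\pm(\pm\varphi-l)^+$ gives
$\|\varphi(t)\|_\infty\leq l(t)$, and $l(t)<1$ for small $t$.

In both cases the trace of $\varphi(t)$ is locally constant along a sequence
$t\searrow0$. As $\varphi\in C^0([0,T];V)$, the trace of $\varphi^0$ is then
locally constant too, which contradicts the hypothesis.
\end{proof}

\end{document}
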